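# Well-posedness in Gevrey function space for non-Newtonian boundary layer equations without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unsteady boundary layer equations of a fluid whose stress is a nonlinear function of the shear, in two and three space dimensions and with a general outer flow. When the stress is parallel to the shear, as in generalized Newtonian fluids, the system is locally well-posed for tangentially Gevrey data of index at most 2. Non-degenerate laws need no structural condition on the data. The pseudo-plastic power law needs only a non-vanishing shear vector with the natural decay. When the stress is not parallel to the shear, well-posedness holds up to the index 3/2. For every non-degenerate law, the index obtained is optimal for the linearized estimate.

## 1. Introduction and main results

Prandtl's equations describe a slightly viscous flow in a thin layer along a wall. In polymer solutions, suspensions and many other fluids, the viscosity depends on the rate of shear. The corresponding boundary layer system has been in use since the work of Schowalter [18]. Like the classical system, it loses one tangential derivative through the vertical velocity. In addition, its diffusion is quasilinear, and in three dimensions it is matrix-valued.

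The Newtonian theory is well developed. In two dimensions, monotone data were treated by Oleinik through the Crocco transformation (see [16]), and by energy methods in [1, 14]. Analytic data were treated in [17]. Gérard-Varet and Dormy [6] found perturbations of non-monotone shear flows that grow like $e^{c\sqrt{k}\,t}$ at frequency $k$. After the first Gevrey result [7], well-posedness with index 2 and no structural assumption was proved by Dietert and Gérard-Varet [5] in two dimensions, and by Li, Masmoudi and Yang [11] in three.

For non-Newtonian fluids, the unsteady theory has been confined to two-dimensional monotone flows. The Crocco transformation was applied to pseudo-plastic fluids in [16, Chapter 8] and to Ladyzhenskaya's law in [3]. Recently Wu and Tan [19] treated the power law with exponent $1/3<n<1$ by energy methods, and Zhang and Wu [20] treated $n>1$. Both papers assume Oleinik's monotonicity condition. We have found no well-posedness theorem in the literature for non-monotone or three-dimensional flows, even for analytic data. This paper provides one.

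Let $x\in\mathbb T^d$, $z>0$ and $\nabla=\nabla_x$. The physical cases are $d=1,2$. The tangential velocity $u\in\mathbb R^d$ and the vertical velocity $w$ satisfy

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+w\partial_zu+\nabla p=\partial_z S(\partial_zu),\qquad \nabla\cdot u+\partial_zw=0,\\
(u,w)|_{z=0}=0,\qquad \lim_{z\to\infty}u=U,\qquad u|_{t=0}=u_0 .
\end{cases}\tag{1.1}
$$

The given outer flow obeys Bernoulli's law

$$\partial_tU+U\cdot\nabla U+\nabla p=0.\tag{1.2}$$

**Assumption 1.1 (stress law).** One of the following holds.

* **(R)** $S:\mathbb R^d\to\mathbb R^d$ is real analytic and $S(0)=0$. We then fix any $\kappa>1$ and put $\ell(z)=1$.
* **(P)** $S$ is real analytic on $\mathbb R^d\setminus\{0\}$ and positively homogeneous of degree $n\in(0,1)$. We then put $\kappa=\frac{1+n}{1-n}$ and $\ell(z)=1+z$.

In both cases $DS(\omega)\eta\cdot\eta>0$ for all $\eta\ne0$ and all $\omega$ in the domain of analyticity.

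We call $S$ *aligned* if $S(\omega)=\mu(\omega)\omega$ with a real analytic scalar $\mu$. In that case

$$DS(\omega)\omega=\nu(\omega)\omega,\qquad \nu=\mu+\omega\cdot\nabla_\omega\mu>0.\tag{1.3}$$

Set
$$\sigma_*=2\ \text{ if $S$ is aligned},\qquad \sigma_*=3/2\ \text{ otherwise}.$$

Every law is aligned when $d=1$. The following laws are aligned and of type (R):

* Carreau: $\mu=\mu_\infty+(\mu_0-\mu_\infty)(1+|\omega|^2)^{(n-1)/2}$, with $\mu_0>\mu_\infty\ge0$ and $n>0$;
* Eyring: $\mu=|\omega|^{-1}\operatorname{arsinh}|\omega|$;
* Ladyzhenskaya: $\mu=\mu_0+\mu_1|\omega|^2$, with $\mu_0,\mu_1>0$.

The pseudo-plastic power law $S=|\omega|^{n-1}\omega$ is aligned and of type (P).

For a function of $x$ and possibly other variables, we write $f\in G^\sigma$ if $|\partial_x^\alpha f|\le C^{|\alpha|+1}(\alpha!)^\sigma$ uniformly in all variables. We also put
$$m(z)=(1+z)^{-\kappa},\qquad \partial=\ell\,\partial_z .$$

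**Assumption 1.2 (data).** We have $U,\partial_tU,\partial_t^2U\in G^\sigma$ on some interval $[0,T_0]$, and $m^{-1}\partial^j(u_0-U|_{t=0})\in G^\sigma$ for $0\le j\le4$. The compatibility conditions

$$u_0|_{z=0}=0,\qquad \partial_zS(\partial_zu_0)|_{z=0}=\nabla p|_{t=0}\tag{1.4}$$

hold. In case (P) we also require, for some $c>0$,

$$|\partial_zu_0|\ge c(1+z)^{-2/(1-n)}.\tag{1.5}$$

Following Kukavica and Vicol [9], we measure regularity in a rescaled height. Let

$$\partial_tH+\nabla\cdot(HU)=0,\qquad H|_{t=0}=1,\qquad y=z/H(t,x).\tag{1.6}$$

If $\nabla\cdot U=0$, then $y=z$. In the new variables, $m,\ell,\partial$ stand for $m(y),\ell(y),\ell\partial_y$. We set $\zeta=\int_0^y dy'/\ell(y')$, so that $\partial=\partial_\zeta$.

**Definition 1.3.** We write $u\in X_T^\sigma$ if the function $g=(u(t,x,Hy)-U)/m(y)$ satisfies

$$\sup_{j\ge0}\big\|\partial_x^\alpha\partial_t^i\partial^lg\big\|_{L^2((0,T)\times\mathbb T^d\times\{j<\zeta<j+1\};\,dt\,dx\,d\zeta)}\le C_1C_2^{|\alpha|}(\alpha!)^\sigma\tag{1.7}$$

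for all $\alpha$ and all $2i+l\le4$. In case (P) we also require $\partial_zu\ne0$.

By Sobolev embedding, $g,\partial g,\partial^2g,\partial_tg$ are then continuous and belong to $G^\sigma$. Thus solutions in $X_T^\sigma$ are classical.

**Theorem 1.4.** *Let $1\le\sigma\le\sigma_*$, and let Assumptions 1.1 and 1.2 hold. There is $T>0$, depending only on $S,\sigma,\kappa,U$ and the constants in Assumption 1.2, such that (1.1) has a unique solution $u\in X_T^\sigma$.*

*The solution depends continuously on $u_0$. Precisely, let data $u_{0,i}$ satisfy Assumption 1.2 with the same $U$ and the same constants, and let $m^{-1}\partial^j(u_{0,i}-u_0)\to0$ uniformly for $j\le4$. Then the differences of the corresponding functions $g$ satisfy (1.7) with a fixed $C_2$ and with $C_1\to0$.*

For a shear flow $u^s(t,z)$ with $U=0$, the linearized operator is
$$Lv=\partial_tv+u^s\cdot\nabla v-\Big(\int_0^z\nabla\cdot v\Big)\partial_zu^s-\partial_z\big(DS(\partial_zu^s)\partial_zv\big).$$

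**Theorem 1.5.** *Let $S$ be of type (R). There are a shear flow $u^s$ solving (1.1) with $U=0$, and a vector $q\in\mathbb Z^d\setminus\{0\}$, with the following property. For each $N$ there is $M$ such that, for every large integer $k$ and $t_k=Mk^{-1/\sigma_*}\log k$, some smooth function $v=e^{ikq\cdot x}V(t,z)$ satisfies*

$$\|v\|_{L^2(\{t<t_k,\ z<4\})}>k^N\|m^{-1}Lv\|_{C^2(\{t\le t_k\})}.\tag{1.8}$$

*This function vanishes for small $t$ and for $z\le1$, and all its derivatives are $O(m)$. Consequently the linear estimate (2.14) below fails for every $\sigma>\sigma_*$, whatever its constants.*

**Remark 1.6.** Case (R) involves no smallness, monotonicity or condition on critical points. For $S(\omega)=\omega$, Theorem 1.4 is a variant of the results of [5, 11].

**Remark 1.7.** The rate in (1.5) is that of the self-similar solutions of $\partial_t\omega=\partial_z^2(\omega^n)$. For $d=1$, condition (1.5) implies monotonicity, but for $d=2$ it does not. For instance, take $U=0$ and $u_0=\gamma(m(z))$, where $\gamma:[0,1]\to\mathbb R^2$ is a smooth immersed curve with $\gamma(0)=\gamma(1)=0$, parametrized so that $u_0$ is linear near $z=0$. These data are admissible, and no component of $u_0$ in any direction is monotone.

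**Remark 1.8.** As in [6], optimality here concerns the linearized problem. We do not prove nonlinear non-existence above $\sigma_*$. Pure power laws with $n>1$, or with vanishing shear, are not covered.

Section 2 sets up the notations, explains the cancellation and states the linear estimate. That estimate is proved in Sections 3–5. The two theorems are proved in Section 6.

## 2. Notations and methodology

We use the following classical facts. The class $G^\sigma$ is stable under products, tangential derivatives, and composition with functions that are holomorphic near the closure of the range. A function belongs to $G^\sigma$ exactly when its Fourier coefficients satisfy $|\hat f_k|\le Ce^{-c|k|^{1/\sigma}}$ uniformly. The flow of a $G^\sigma$ vector field is of class $G^\sigma$ (see [8]). In particular $H^{\pm1},\partial_tH\in G^\sigma$.

### 2.1. Notations

We keep the letter $u$ for the velocity in the variables $(t,x,y)$. Define
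$$\mathcal Dv=H^{-1}\nabla\cdot(Hv),\qquad \mathcal W[v]=-\int_0^y\mathcal Dv\,dy',\qquad W=\mathcal W[u-U].$$
By the chain rule and (1.6), the equations in (1.1) become

$$P(u):=\partial_tu+u\cdot\nabla u+W\partial_yu+\nabla p-A\,\partial_y^2u=0,\qquad A=H^{-2}DS(\partial_yu/H).\tag{2.1}$$

Put $m_0=1$ in case (R) and $m_0=m$ in case (P). In case (P) we have $(m/\ell)^{n-1}=\ell^2$. Hence in both cases

$$A=\ell^2B,\qquad B=H^{-2}DS(\xi),\qquad \xi=\frac{\partial u}{m_0H}.\tag{2.2}$$

The derivative $\ell'$ is the constant $0$ or $1$. With $\mathcal E=\partial^2-\ell'\partial=\ell^2\partial_y^2$ and $\bar u=u-U$, equation (1.2) gives

$$P(u)=\partial_t\bar u+u\cdot\nabla\bar u+\bar u\cdot\nabla U+\ell^{-1}W\partial u-B\,\mathcal Eu.\tag{2.3}$$

We also introduce a scalar diffusivity $a=\ell^2b$, where
$$b=H^{-2}\nu(\xi)\ \text{ if $S$ is aligned},\qquad b=1\ \text{ otherwise}.$$

Let $\theta=1/\sigma$ and $\langle k\rangle=1+|k|$. We work on intervals $I=(t_0,t_1)\subset(0,T)$ with $T\le1$. The parameters $K\ge1$ and $\rho_*\le1$ will be fixed later. A radius $\rho$ is *admissible* if $Kt_1<\rho\le\rho_*$, and all radii below are admissible. Put
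$$r(t)=\rho-Kt,\qquad \Lambda_k(t)=e^{r(t)\langle k\rangle^\theta},\qquad \Omega_j=I\times\{j<\zeta<j+1\}.$$
Define

$$[f]_{k,j}=\big\|\Lambda_k(\hat f_k,\partial_t\hat f_k,\partial\hat f_k,\partial^2\hat f_k)\big\|_{L^2(\Omega_j)}+\sup_{t\in I}\Lambda_k\|\hat f_k(t)\|_{H^1_\zeta(j,j+1)},\tag{2.4}$$

$$\|f\|_{\rho,p}=\sum_k\langle k\rangle^p\sup_j\,[f]_{k,j},\qquad \|f\|_\rho=\|f\|_{\rho,4}.$$

The norms for sources and solutions are
$$\|f\|_{F_\rho}=\|f/m\|_\rho,\qquad \|v\|_{E'_\rho}=\|v/m\|_\rho+\|\partial(v/m)\|_\rho,$$
$$\|v\|_{E_\rho}=\|v\|_{E'_\rho}+\|\partial^2(v/m)\|_\rho+\|\partial_t(v/m)\|_\rho .$$
The subspace $\mathring F_\rho$ is defined by $f(t_0)=0$. The subspace $\mathring E_\rho$ is defined by $v(t_0)=\partial_tv(t_0)=0$ and $v|_{y=0}=0$.

For energy estimates we use, at the same radius $\rho$,
$$|g|_s^2=\sum_k\langle k\rangle^{2s}\Lambda_k^2|\hat g_k|^2,\qquad \mathcal N_s(g)=\sup_j\big\||g|_s\big\|_{L^2(\Omega_j)}.$$

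**Lemma 2.1.** *The following hold with constants independent of $K,\rho,I$.*

*(i) $[fg]_{k,j}\le C\sum_l[f]_{k-l,j}[g]_{l,j}$. Hence $\|fg\|_{\rho,p}\le C\|f\|_{\rho,p}\|g\|_{\rho,p}$ for $p\ge0$. Also $|fg|_s\le C\|f\|_{\rho,1}|g|_s$ for $|s|\le1$.*

*(ii) If $f(t_0)=0$, the second term in (2.4) is at most $C$ times the first. Moreover*
$$\|v\|_{E'_\rho}\le C|I|^{1/2}\|v\|_{E_\rho}\qquad(v\in\mathring E_\rho).\tag{2.5}$$

*(iii) The primitive $\phi=\int_0^yf\,dy'$ satisfies*
$$\|\phi\|_{\rho,p}\le C\|f/m\|_{\rho,p},\qquad \big\|\sup_\zeta|\phi|_0\big\|_{L^2(I)}\le C\mathcal N_0(f/m).\tag{2.6}$$

*(iv) If the radius is lowered by $\delta$, then taking a fixed number of tangential derivatives, or passing between $\ell^1_k$, $\ell^2_k$ and $\ell^\infty_k$, costs a fixed power of $\delta^{-1}$.*

*Proof.* Part (i) follows from $\Lambda_k\le\Lambda_{k-l}\Lambda_l$, Leibniz's rule and $H^1(0,1)\subset L^\infty$. The product $\partial f\,\partial g$ is estimated in $L^\infty_tL^2_\zeta\times L^2_tL^\infty_\zeta$.

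For (ii), extend $\hat f_k$ from $(j,j+1)$ to the line and integrate by parts. This gives
$$\|\hat f_k(t)\|^2_{H^1}\le C\int_{t_0}^t\big(\|\partial_t\hat f_k\|_{L^2}^2+\|\hat f_k\|_{H^2}^2\big).$$
Then use that $\Lambda_k$ decreases in time. Every function whose $L^2(\Omega_j)$ norm occurs in $E'_\rho$ is controlled in $L^\infty_tL^2_\zeta$ by $E_\rho$, which gives (2.5).

For (iii), write $\phi=\int_0^\zeta m\ell\,(f/m)\,d\zeta'$ and note that $\sum_j\sup_{j<\zeta<j+1}m\ell<\infty$, because $\kappa>1$.

Part (iv) follows from $\sum_k\langle k\rangle^pe^{-\delta\langle k\rangle^\theta}\le C\delta^{-(p+d)/\theta}$. ∎

### 2.2. Difficulties and methodologies

Write $\omega=\partial_yu$, $R=P(u)$ and $D_t=\partial_t+u\cdot\nabla+W\partial_y$. Since $A\partial_y^2u=\partial_y(H^{-1}S(\omega/H))$, the linearization of $P$ at $u$ is

$$Lv=L_0v+\mathcal W[v]\,\omega,\qquad L_0v=D_tv+v\cdot\nabla u-\partial_y(A\partial_yv).\tag{2.7}$$

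The term $\mathcal W[v]\omega$ loses one tangential derivative. We write $v=\lambda+\phi\,\omega$, as for Alinhac's good unknown [2]. For Newtonian fluids, the idea of letting $\phi$ solve a transport–diffusion equation is due to [5], and the resulting pair $(\lambda,\partial_y\phi)$ was used in [11]. As in [7] and, in three dimensions, [12], we measure different unknowns with different numbers of derivatives, so that two equations share the loss.

The new difficulty is that $\phi$ is a scalar, whereas $A$ is a matrix. The cancellation survives for aligned laws because, by (1.3), the shear is an eigenvector of $A$. The right diffusivity for $\phi$ is the corresponding eigenvalue $a$.

**Lemma 2.2.** *Let $v=\lambda+\phi\omega$, with $\phi=\int_0^y\psi\,dy'$. Then*

$$Lv=L_0\lambda-J_0\psi-J_1\partial\psi+\phi\,\partial_yR+\Theta\,\omega,\tag{2.8}$$

*where*
$$J_0=2B\partial^2u+(\partial B)\partial u,\qquad J_1=(B-b)\partial u,$$
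$$\Theta=D_t\phi-(\partial_yW)\phi-a\partial_y\psi+\mathcal W[v].$$
*If $S$ is aligned, then $J_1=0$. Moreover*

$$\partial_y\Theta=D_t\psi-\partial_y(a\partial_y\psi)-\mathcal D\lambda,\qquad (\Theta+a\partial_y\psi)|_{y=0}=0.\tag{2.9}$$

*Proof.* Differentiating $R=P(u)$ in $y$ gives $L_0\omega=\partial_yR-(\partial_yW)\omega$. By Leibniz's rule,
$$L_0(\phi\omega)=\phi L_0\omega+\omega D_t\phi-\psi\big(A\partial_y\omega+\partial_y(A\omega)\big)-(\partial_y\psi)A\omega .$$
The bracket equals $J_0$, and $(\partial_y\psi)(A-a)\omega=J_1\partial\psi$. This proves (2.8). In the aligned case, (1.3) and (2.2) give $J_1=0$.

Next, since $\partial_y^2W=-\mathcal D\omega$,
$$\partial_y\big(D_t\phi-(\partial_yW)\phi\big)=D_t\psi+\omega\cdot\nabla\phi+\phi\,\mathcal D\omega,$$
$$\partial_y\mathcal W[v]=-\mathcal D\lambda-\omega\cdot\nabla\phi-\phi\,\mathcal D\omega .$$
Adding these gives the first identity in (2.9). The second holds because $\phi$, $W$ and $\mathcal W[v]$ vanish at $y=0$. ∎

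Thus $Lv=f$ follows from the system

$$
\begin{cases}
L_0\lambda=f+J_0\psi+J_1\partial\psi-\ell^{-1}\phi\,\partial R,&\lambda|_{y=0}=0,\\
D_t\psi-\partial_y(a\partial_y\psi)=\mathcal D\lambda,&\partial_y\psi|_{y=0}=0.
\end{cases}\tag{2.10}
$$

If $J_1=0$, each equation loses only half a derivative, which gives the index 2. If $J_1\neq0$, the dissipation must also absorb $J_1\partial\psi$, which gives the index $3/2$.

To treat the quasilinear terms we use Newton's method in a scale of radii, in the manner of Moser [15]. A Nash–Moser scheme was used for monotone Newtonian flows in [1]. The method tolerates any finite loss of tangential derivatives, but we must avoid losing normal derivatives or decay.

### 2.3. The linear estimate

**Lemma 2.3.** *There is a function $u^0$ with $u^0|_{t=0}=u_0$, $u^0|_{y=0}=0$ and $P(u^0)|_{t=0}=0$, such that $\partial_t^i\partial^j((u^0-U)/m)\in G^\sigma$ for $2i+j\le4$.*

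*Proof.* Let $\bar u_1$ be the value of $\partial_t\bar u$ that makes (2.3) vanish at $t=0$. Put
$$g_0=(u_0-U(0))/m+U(0),\qquad g_1=\bar u_1/m+\partial_tU(0).$$
Then $\partial^jg_0\in G^\sigma$ for $j\le4$, and $\partial^jg_1\in G^\sigma$ for $j\le2$. Both functions vanish at $\zeta=0$, by (1.2) and (1.4). With the Dirichlet heat semigroup in $\zeta$, set
$$u^0=(1-m)U+m\Big(g_0+\int_0^te^{s\partial^2}g_1\,ds\Big).$$
The odd extension of $g_1$ lies in $W^{2,\infty}_\zeta(\mathbb R)$, and $\partial^2\int_0^te^{s\partial^2}g_1\,ds=e^{t\partial^2}g_1-g_1$. The bounds follow. ∎

A *background at radius $\rho$* is a real function $u$ on $I$ with $u|_{y=0}=0$ and $\|u-u^0\|_{E_\rho}\le\varepsilon_0$. It is then a background at every smaller radius.

From now on $\beta$ denotes either $B$ or $b$, and $\beta_*(x,\zeta)$ is its value for $u=u_0$ at $t=0$. By Assumptions 1.1 and 1.2, $\beta_*\eta\cdot\eta\ge2c_0|\eta|^2$ for some $c_0>0$. The letters $C,N$ denote constants that may change from line to line.

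**Lemma 2.4.** *Let $\rho_*,\varepsilon_0,T$ be small. Every background satisfies*

$$\big\|(u,\nabla u,W,\partial_yW,\partial u/m,\partial^2u/m,R/m,\beta,\partial\beta,\beta_*^{-1})\big\|_{\rho,3}\le C,\tag{2.11}$$

$$\|\beta-\beta_*\|_\rho\le C(\varepsilon_0+T^{1/2}).\tag{2.12}$$

*If $\|v\|_{E'_\rho}\le\varepsilon_0$, the remainder $Q(v)=P(u+v)-P(u)-Lv$ satisfies*

$$\|Q(v)\|_{F_{\rho-\delta}}\le C\delta^{-N}\|v\|_{E'_\rho}\|v\|_{E_\rho}.\tag{2.13}$$

*Also $\|Lv\|_{F_{\rho-\delta}}\le C\delta^{-N}\|v\|_{E_\rho}$ for all $v$, and $\|P(u^0)\|_{F_{\rho_*}}\le CT^{1/2}$ on $(0,T)$. The constants do not depend on $K,I,\rho_*,\varepsilon_0,T$.*

*Proof.* Let $\xi^0$ correspond to $u^0$ in (2.2). For small $T$ it takes values in a compact subset of the domain of analyticity of $S$. In case (P) this uses (1.5) and the boundedness of $\partial_t\xi^0$.

Let $\Phi$ be $DS$ or $\nu$. For constants $\eta\in\mathbb C^d$ in a small polydisc of radius $\varepsilon_1$, the function $\Phi(\xi^0+\eta)$ and its derivatives $\partial_t,\partial,\partial^2$ lie uniformly in $G^\sigma$. For small $\rho_*$, Cauchy's formula therefore gives
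$$\|\Phi^{(\alpha)}(\xi^0)/\alpha!\|_\rho\le C\varepsilon_1^{-|\alpha|}.$$
By Lemma 2.1(i), the power series of $\eta\mapsto\Phi(\xi^0+\eta)$ converges in a fixed ball of the algebra $\|\cdot\|_\rho$, where its first two derivatives are bounded. The same argument applies to $D\Phi$ and $\Phi^{-1}$.

Now (2.11) follows from (2.3) and Lemma 2.1. The functions $P(u^0)/m$ and $\beta(u^0)-\beta_*$ vanish at $t=0$, and their derivatives $\partial_t,\partial,\partial^2$ lie in $G^\sigma$. By Lemma 2.1(ii), their norms are $O(T^{1/2})$. This gives (2.12) and the bound on $P(u^0)$.

Finally,
$$Q(v)=v\cdot\nabla v+\ell^{-1}\mathcal W[v]\partial v-\big[B(u+v)-B(u)\big]\mathcal Ev-\big[B(u+v)-B(u)-B'(u)v\big]\mathcal Eu .$$
The two brackets are $O(\|v\|_{E'_\rho})$ and $O(\|v\|^2_{E'_\rho})$ in the algebra. This proves (2.13). The bound on $Lv$ follows in the same way. ∎

**Theorem 2.5 (linear estimate).** *Let $1\le\sigma\le\sigma_*$. There are $\rho_*,\varepsilon_0,K,T_*,C,N$, with $KT_*\le\rho_*/4$, such that the following holds on every interval $I\subset(0,T_*)$. If $u$ is a background at radius $\rho$, $f\in\mathring F_\rho$ and $0<\delta<\rho-Kt_1$, then $Lv=f$ has a solution $v\in\mathring E_{\rho-\delta}$, and*

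$$\|v\|_{E_{\rho-\delta}}\le C\delta^{-N}\|f\|_{F_\rho}.\tag{2.14}$$

*The solution is unique in $\mathring E_{\rho'}$ for every admissible $\rho'\le\rho$.*

The parameters are chosen in the following order. First, $\rho_*,\varepsilon_0,T$ are taken small, under conditions that do not involve $K$. Next, $K$ is taken large. Last, $T$ is reduced so that $KT\le\rho_*/4$.

## 3. Estimates on $\lambda$ and $\psi$

In this section and the next, a weak solution $g$ has $g,\partial g$ locally square integrable up to the wall, and $g(t_0)=0$. The Neumann condition means that test functions need not vanish at the wall.

**Proposition 3.1.** *If $\mathcal N_0(f/m)<\infty$, then $Lv=f$ has a weak solution with $v|_{y=0}=0$ and*
$$\mathcal N_0(v/m)+\mathcal N_0(\partial v/m)\le C\mathcal N_0(f/m).$$

We begin with a single equation,

$$\partial_tg+u\cdot\nabla g-\partial(\beta\partial g)+\beta_1\partial g+\beta_0g=h,\tag{3.1}$$

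with the Dirichlet or the Neumann condition. Here $\|\beta_0\|_{\rho,1}+\|\beta_1\|_{\rho,1}$ is bounded by a fixed constant. By (2.11), both operators in (2.10) have this form.

**Lemma 3.2.** *Let $|s|\le1$ and $\varrho\in\{1,m\}$. If $K$ is large, then (3.1) has a weak solution with*

$$K\mathcal N_{s+\theta/2}(g/\varrho)+K^{1/2}\mathcal N_s(\partial g/\varrho)\le C\mathcal N_{s-\theta/2}(h/\varrho)\tag{3.2}$$

*whenever the right side is finite. The constant $C$ is independent of $K$. The solution is unique among weak solutions for which $\mathcal N_0(g)+\mathcal N_0(\partial g)$ is finite at some admissible radius.*

*Proof.* Let $\Gamma$ be the Fourier multiplier with symbol $\Gamma_k=(1+\rho_*|k|)^s\Lambda_k$. We have

$$(\Gamma_k/\Gamma_l)^{\pm1}\le(1+\rho_*|k-l|)\,e^{r|k-l|^\theta},\qquad |\log(\Gamma_k/\Gamma_l)|\le2|k-l|\min(\langle k\rangle,\langle l\rangle)^{\theta-1}.\tag{3.3}$$

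*Coercivity.* By the first inequality, the norm of $\Gamma\beta\Gamma^{-1}-\beta_*$ on $L^2(\mathbb T^d)$ is at most
$$\sum_k\Big[(1+\rho_*|k|)e^{\rho_*|k|^\theta}-1\Big]\sup_\zeta|\hat\beta_{*,k}|+C\|\beta-\beta_*\|_\rho .$$
The sum tends to $0$ with $\rho_*$, since $\beta_*\in G^\sigma$. In view of (2.12), for small $\rho_*,\varepsilon_0,T$ we get

$$\operatorname{Re}(\Gamma\beta\Gamma^{-1}Y,Y)_{L^2_x}\ge c_0\|Y\|_{L^2_x}^2 .\tag{3.4}$$

The same holds with $\beta_*$ in place of $\beta$.

*Transport.* By (3.3) and $\langle l\rangle\le\langle k-l\rangle\min(\langle k\rangle,\langle l\rangle)$,
$$|\Gamma_k/\Gamma_l-1|\,|l|\le2\langle k-l\rangle^3\Lambda_{k-l}\langle k\rangle^{\theta/2}\langle l\rangle^{\theta/2}.$$
Put $Y=\Gamma g$. This inequality, (2.11) and an integration by parts give
$$\big|\operatorname{Re}(\Gamma(u\cdot\nabla g),Y)_{L^2_x}\big|\le C\|\langle D_x\rangle^{\theta/2}Y\|^2_{L^2_x}.$$

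*Energy estimate.* Let $\pi_j=\varrho^{-1}/\cosh(\zeta-j)$, so that $|\partial\pi_j|\le C\pi_j$. Test (3.1) with $\pi_j^2\Gamma^2g$. With norms in $L^2(dx\,d\zeta)$, we obtain

$$
\begin{aligned}
&\tfrac12\tfrac d{dt}\|\pi_jY\|^2+K\|\pi_j\langle D_x\rangle^{\theta/2}Y\|^2+c_0\|\pi_j\partial Y\|^2\\
&\quad\le C\|\pi_j\langle D_x\rangle^{\theta/2}Y\|^2+C\|\pi_jY\|\,\|\pi_j\partial Y\|+\|\pi_j\langle D_x\rangle^{-\theta/2}\Gamma h\|\,\|\pi_j\langle D_x\rangle^{\theta/2}Y\| .
\end{aligned}
$$

For large $K$, the first two terms on the right are absorbed. Integrate in time, use $\sum_i\cosh^{-2}(i-j)\le C$, and take the supremum over $j$. This gives (3.2), because $(1+\rho_*|k|)^s$ and $\langle k\rangle^s$ are comparable once $\rho_*$ is fixed.

*Existence and uniqueness.* Project (3.1) on the modes $|k|\le k_0$. The result is a coercive parabolic system in $(t,\zeta)$, which Lions' variational theorem [13] solves in $L^2(\pi_0^2\,d\zeta)$. The weights $\pi_j$ are mutually equivalent, and the projection commutes with $\Gamma$. Hence (3.2) holds uniformly in $k_0$, and a weak limit solves (3.1).

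For uniqueness, apply the energy estimate with $\varrho=1$ at a slightly smaller radius. There all tangential derivatives are available, so the computation is justified. ∎

*Proof of Proposition 3.1.* Given $G$, use Lemma 3.2 with $s=\theta/2$ to solve $L_0\lambda=G$ with the Dirichlet condition. Then use it with $s=3\theta/2-1$ to solve the second line of (2.10). We obtain

$$K\mathcal N_\theta(\lambda/m)+K^{1/2}\mathcal N_{\theta/2}(\partial\lambda/m)\le C\mathcal N_0(G/m),$$

$$K\mathcal N_{2\theta-1}(\psi/m)+K^{1/2}\mathcal N_{3\theta/2-1}(\partial\psi/m)\le C\mathcal N_{\theta-1}(\mathcal D\lambda/m)\le C\mathcal N_\theta(\lambda/m).$$

Define
$$\mathcal KG=J_0\psi+J_1\partial\psi-\ell^{-1}\phi\,\partial R .$$

We always have $2\theta-1\ge0$. Moreover, either $J_1=0$ or $3\theta/2-1\ge0$. This is where the hypothesis $\sigma\le\sigma_*$ enters. The terms containing $J_0$ and $J_1$ are thus controlled by Lemma 2.1(i). For the last term, use the second bound in (2.6) and the $L^\infty_tL^2_\zeta$ bound on $\partial R/m$ contained in (2.11). Altogether,

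$$\mathcal N_0(\mathcal KG/m)\le CK^{-3/2}\mathcal N_0(G/m)\le\tfrac12\mathcal N_0(G/m)\tag{3.5}$$

for large $K$. So $G=f+\mathcal KG$ has a solution with $\mathcal N_0(G/m)\le2\mathcal N_0(f/m)$, and the corresponding pair $(\lambda,\psi)$ solves (2.10).

By (2.9), the weak Neumann problem for $\psi$ says exactly that $\int\Theta\,\partial_y\varphi=0$ for all test functions $\varphi$ on the closed half-space. This is equivalent to $\Theta=0$. Hence $v=\lambda+\phi\omega$ solves $Lv=f$, by (2.8). All products are legitimate, since $\omega$ and $\partial\omega$ are bounded and $\partial_t\omega,\partial^2\omega$ are locally square integrable.

The estimate follows from (2.6), (2.11) and the identity $\partial v=\partial\lambda+\psi\,\partial u+\phi\,\partial\omega$. ∎

## 4. Estimates on the normal and time derivatives

We now consider
$$\mathcal Pg:=\partial_tg-\beta\partial^2g+\beta_1\partial g+\beta_0g=h,\qquad g|_{\zeta=0}=0,$$
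where $\|\beta_0\|_{\rho,0}+\|\beta_1\|_{\rho,0}$ is bounded by a fixed constant.

**Proposition 4.1.** *Let $\varrho\in\{1,m\}$, and let $g$ be a weak solution with $\mathcal N_0(g/\varrho)+\mathcal N_0(\partial g/\varrho)<\infty$. Then*
$$\|g/\varrho\|_{\rho-\delta}\le C\delta^{-N}\mathcal N_0(h/\varrho).\tag{4.1}$$
*If $\varrho=m$ and $h\in\mathring F_\rho$, then $g\in\mathring E_{\rho-\delta}$ and*
$$\|g\|_{E_{\rho-\delta}}\le C\delta^{-N}\|h\|_{F_\rho}.\tag{4.2}$$

We use three spaces that are global in $\zeta$. The space $Y_0$ has the norm $\||g|_0\|_{L^2(I\times\mathbb R_+)}$. For $i=0,1$, let
$$Y_{i+1}=\{g:\ g,\partial_tg,\partial^2g\in Y_i,\ g(t_0)=0\},$$
with the sum of the three norms.

By Lemma 2.1(ii), $\|g\|^2_{Y_1}$ is comparable to $\sum_{k,j}[g]^2_{k,j}$. Parts (i) and (ii) of that lemma therefore give, for $i=0,1$,

$$\|cg\|_{Y_i}\le C\|c\|_{\rho,0}\|g\|_{Y_i},\qquad \|g\|_{Y_i}+\|\partial g\|_{Y_i}\le C|I|^{1/2}\|g\|_{Y_{i+1}}.\tag{4.3}$$

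For $i=1$, the second bound follows from the case $i=0$ applied to $g$, $\partial_tg$ and $\partial^2g$.

**Lemma 4.2.** *For small $\varepsilon_0$ and $T$, and for $i=0,1$, the operator $\mathcal P$ is an isomorphism from $\{g\in Y_{i+1}:g|_{\zeta=0}=0\}$ onto $Y_i$. Its inverse is bounded independently of $K,\rho,I$.*

*Proof.* First consider $\mathcal P_*=\partial_t-\beta_*\partial^2$. Test $\mathcal P_*g=h$ with $-\Lambda^2\partial^2g$. The time derivative of $\Lambda$ contributes with a good sign, so (3.4) with $s=0$ gives
$$c_0\|\partial^2g\|_{Y_0}\le\|h\|_{Y_0}.$$
The equation then bounds $\partial_tg$, and hence $g$. Projection on finitely many modes gives existence as before. This settles the case $i=0$ for $\mathcal P_*$.

If $h\in Y_1$, put $\dot g=\mathcal P_*^{-1}\partial_th\in Y_1$ and $g=\int_{t_0}^t\dot g$. Since $\beta_*$ is independent of time and $h(t_0)=0$, we have $\mathcal P_*g=h$. Moreover $\partial^2g=\beta_*^{-1}(\dot g-h)\in Y_1$. This settles the case $i=1$.

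By (2.12) and (4.3), the operator $\mathcal P-\mathcal P_*:Y_{i+1}\to Y_i$ has norm at most $C(\varepsilon_0+T^{1/2})$. A Neumann series completes the proof. ∎

*Proof of Proposition 4.1.* Let $\pi_j=\varrho^{-1}/\cosh(\zeta-j)$. All the ratios $\partial^i\pi_j/\pi_j$ are bounded uniformly in $j$. Hence $\pi_jg$ solves an equation of the same form, with source $\pi_jh$ and with coefficients bounded uniformly in $j$.

Since $\partial\beta$ is bounded, the usual energy estimate shows that weak solutions in $L^2_{t,x}H^1_\zeta$ are unique. Thus $\pi_jg$ is the solution given by Lemma 4.2. We have
$$\|\pi_jh\|_{Y_0}\le C\mathcal N_0(h/\varrho),$$
and in the second case also $\|\pi_jh\|_{Y_1}\le C\|h\|_{F_\rho}$.

Restrict the resulting bounds to $\Omega_j$, where $\pi_j\varrho$ is comparable to $1$. This bounds each Fourier mode uniformly in $j$. Summing over $k$ by Lemma 2.1(iv) gives (4.1) and (4.2). ∎

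## 5. Proof of the linear estimate

*Existence.* Let $v$ be given by Proposition 3.1. It satisfies
$$\partial_tv-B\partial^2v+(\ell^{-1}W-\partial B-\ell'B)\partial v=h,\qquad h:=f-u\cdot\nabla v-v\cdot\nabla u-\mathcal W[v]\omega .$$
The source $h$ contains no normal or time derivative of $v$. We lower the radius four times, by $\delta/4$ each time, and obtain the following bounds in turn.

1. Lemma 2.1 and Proposition 3.1 bound $\mathcal N_0(h/m)$.
2. Estimate (4.1) bounds $\|v/m\|_{\rho-\delta/2}$.
3. Lemma 2.1 bounds $h$ in $\mathring F_{\rho-3\delta/4}$.
4. Estimate (4.2) bounds $v$ in $\mathring E_{\rho-\delta}$.

Each step costs a power of $\delta^{-1}$. This proves (2.14).

*Uniqueness.* Let $v\in\mathring E_{\rho'}$ and $Lv=0$. In what follows we lower the radius slightly whenever necessary.

By Lemma 3.2 with $\varrho=1$, we can solve
$$D_t\phi-(\partial_yW)\phi-a\partial_y^2\phi=-\mathcal W[v],\qquad \phi|_{y=0}=0.$$
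By (4.1), $\phi$ has a finite norm (of the type $\|\cdot\|_\rho$) at a smaller radius. Put $\psi=\partial_y\phi$ and $\lambda=v-\phi\omega$. Then $\Theta=0$, and
$$\mathcal N_0(\lambda/m),\quad \mathcal N_0(\partial\lambda/m),\quad \mathcal N_0(\psi),\quad \mathcal N_0(\partial\psi)$$
are finite. By Lemma 2.2, the pair $(\lambda,\psi)$ solves (2.10) with $f=0$.

The uniqueness part of Lemma 3.2 identifies $\psi$ with the solution in the class weighted by $m$. Therefore $G=L_0\lambda$ satisfies $\mathcal N_0(G/m)<\infty$ and $G=\mathcal KG$. By (3.5), $G=0$. Hence $\lambda=0$, $\psi=0$ and $v=0$. ∎

## 6. Proof of the main results

### 6.1. Proof of Theorem 1.4

We use the following elementary fact three times. If $X_j\ge0$ and $X_{j+1}\le C2^{Nj}X_j^2$, then

$$C2^{N(j+1)}X_j\le(C2^NX_0)^{2^j}.\tag{6.1}$$

*Existence.* Take $I=(0,T)$, with $T\le T_*$, and $\rho_j=\rho_*(1+2^{-j})/2$. Starting from $u^0$, define
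$$u^{j+1}=u^j+v^j,\qquad P'(u^j)v^j=-P(u^j),\qquad X_j=\|P(u^j)\|_{F_{\rho_j}}.$$

Suppose that $u^j$ is a background at radius $\rho_j$ and that $P(u^j)|_{t=0}=0$. Theorem 2.5 gives a real $v^j$, whose norm in $\mathring E_{(\rho_j+\rho_{j+1})/2}$ is at most $C2^{Nj}X_j$. The new residual $P(u^{j+1})=Q(v^j)$ vanishes at $t=0$. As long as $v^j$ has norm at most $\varepsilon_0$, estimate (2.13) gives
$$X_{j+1}\le C2^{Nj}X_j^2,$$
after enlarging $C$ and $N$.

Since $X_0\le CT^{1/2}$, inequality (6.1) shows that, for small $T$,
$$\sum_j\|v^j\|_{E_{\rho_{j+1}}}\le CT^{1/2}\le\varepsilon_0 .$$
By induction, all the iterates are backgrounds and the scheme is well defined. The limit $u$ satisfies
$$P(u)=0,\qquad u-u^0\in\mathring E_{\rho_*/2},\qquad \|u-u^0\|_{E_{\rho_*/2}}\le CT^{1/2}.$$
On $(0,T)$ we have $\rho_*/2-Kt\ge\rho_*/4$, so (1.7) holds. In case (P), $|\xi|$ stays bounded below. Thus $u\in X_T^\sigma$.

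*Uniqueness.* Let $\tilde u\in X^\sigma_T$ be another solution, and put $v=\tilde u-u$. Let $[0,t_0]$ be the largest interval on which $v=0$, and suppose that $t_0<T$. The equation gives $\partial_tv(t_0)=0$.

Choose $\rho'\le\rho_*/4$ smaller than the rate of decay of the Fourier coefficients of $v$ provided by (1.7). Put
$$I=(t_0,t_0+\tau),\qquad K\tau\le\rho'/4,\qquad \rho_j=Kt_0+\rho'(1+2^{-j})/2 .$$
At these radii we have $r(t)\le\rho'$ on $I$. By Lemma 2.1(ii), $v$ is bounded in $\mathring E_{\rho_0}$ independently of $\tau$.

We have $Lv=-Q(v)$. For small $\tau$, estimates (2.5), (2.13) and (2.14) show that $X_j=\tau^{1/2}\|v\|_{E_{\rho_j}}$ satisfies $X_{j+1}\le C2^{Nj}X_j^2$, with $C$ independent of $\tau$. Since $X_0=O(\tau^{1/2})$, inequality (6.1) gives $X_j\to0$ when $\tau$ is small. Hence $v=0$ on $I$, a contradiction.

*Continuous dependence.* All the parameters above can be chosen uniformly for the data $u_{0,i}$. By interpolation with the uniform Gevrey bounds, the assumed convergence also holds for every tangential derivative. The formula in Lemma 2.3 and dominated convergence in $k$ then show that $d_i=u_i^0-u^0$ tends to $0$ in $E_{\rho_*}$.

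Write $u_i-u=d_i+v_i$. Then $v_i\in\mathring E_{\rho_*/2}$ has norm $O(T^{1/2})$, and
$$Lv_i=-Ld_i-Q(d_i+v_i).$$
Put $\rho_j=\rho_*(3+2^{-j})/8$ and $X_j=\limsup_i\|v_i\|_{E_{\rho_j}}$. Lemma 2.4 and Theorem 2.5 give $X_{j+1}\le C2^{Nj}X_j^2$, and $X_0\le CT^{1/2}$. For small $T$, inequality (6.1) shows that $v_i\to0$ in $E_{3\rho_*/8}$. ∎

### 6.2. Proof of Theorem 1.5

Take $U=0$ and $u_0=u_0(z)\in C_c^\infty((0,\infty))$. By uniqueness, the solution $u^s$ is independent of $x$. It solves $\partial_tu^s=DS(\partial_zu^s)\partial_z^2u^s$, a parabolic system with uniformly Hölder coefficients. The interior Schauder estimates up to $t=0$ (see [10, Chapter VII]) and a bootstrap show that $u^s$ is smooth for $z\ge1/2$, with all derivatives $O(m)$.

Fix smooth cutoffs $\chi_1(\tau)$ and $\chi_2(z)$. The first vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$. The second is supported in $(1,3)$ and equals $1$ near $z=2$.

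To prove (1.8), it suffices to find $c>0$ such that, for every $M\ge1$ and all large $k$, there is $v$ with

$$\|v\|_{L^2(\{t<t_k,\ z<4\})}\ge k^{cM-1},\qquad \|m^{-1}Lv\|_{C^2(\{t\le t_k\})}\le k^4 .\tag{6.2}$$

**The case when $S$ is not aligned.** Suppose that $DS(\omega)\omega$ were parallel to $\omega$ for all $\omega$. Then so would be $S(\omega)=\int_0^1DS(s\omega)\omega\,ds$. The component $S_1$ would vanish on $\{\omega_1=0\}$, and $\mu=S_1/\omega_1$ would be analytic with $S=\mu\omega$. This is excluded.

By continuity, there are therefore $\omega_*\in\mathbb Q^d$ and $q\in\mathbb Z^d$ such that, with $A_*=DS(\omega_*)$,
$$q\cdot\omega_*=0,\qquad q\cdot A_*\omega_*\ne0 .$$

Choose $u_0=(z-2)\omega_*$ on $[1/2,7/2]$. By the equation, all time derivatives of $u^s$ vanish at $t=0$ on $[1,3]$. Hence $u^s-u_0=O(t^\infty)$ there, together with all its derivatives.

Let $v=e^{ikq\cdot x}\partial_z\Phi$, with $\Phi$ supported in $1<z<3$. If $u^s$ is replaced by $u_0$, then $Lv$ becomes

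$$e^{ikq\cdot x}\big(\partial_t\partial_z\Phi-ik(q\cdot\Phi)\omega_*-A_*\partial_z^3\Phi\big).\tag{6.3}$$

Put $\tau=k^{2/3}t$ and $Z=k^{1/3}(z-2)$. For $s>0$, the plane wave $e^{i\eta Z+s\eta^2\tau}(s+A_*)^{-1}\omega_*$ annihilates (6.3) provided that
$$\eta^3=q\cdot(s+A_*)^{-1}\omega_*=-s^{-2}\,q\cdot A_*\omega_*+O(s^{-3}).$$
For large $s$, the right side and its derivative in $s$ are nonzero. So this relation defines a smooth function $s(\eta)>0$ on a compact interval not containing $0$. On that interval $0<c\le s\eta^2\le c'$.

Take a smooth $\varphi\not\equiv0$ supported in this interval, and set
$$\Psi(\tau,Z)=\int\varphi(\eta)\,e^{i\eta Z+s(\eta)\eta^2\tau}(s(\eta)+A_*)^{-1}\omega_*\,d\eta,\qquad \Phi=\chi_1(\tau)\chi_2(z)\Psi .$$

By Plancherel's theorem, $\|\partial_Z\Psi(\tau)\|_{L^2}\ge C^{-1}e^{c\tau}$. By integration by parts in $\eta$, every derivative of $\Psi$ is $O\big((1+\tau)^pe^{c'\tau}(1+|Z|)^{-p}\big)$ for every $p$.

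For $\tau\le M\log k$, the errors caused by $\chi_2$ and by $u^s-u_0$ are therefore $O(k^{-\infty})$. The error caused by $\chi_1$ is supported in $\tau\le2$ and is $O(k^3)$ in $C^2$. This proves (6.2).

**The case when $S$ is aligned.** The mechanism here is the instability of [6], whose relation to the harmonic oscillator is studied in [4]. Flows and perturbations that are parallel to the first axis and independent of $x_2,\dots,x_d$ obey the equations with $d=1$. So we may assume $d=1$ and $q=1$.

Choose $u_0=(z-2)^2$ on $[1/2,7/2]$. Let $\lambda$ and $\psi$ be multiples of $e^{ikx}$ supported in $1<z<3$, and let $v=\lambda+\phi\,\partial_zu^s$. Lemma 2.2 gives $Lv=r_1+\partial_zu^s\int_0^zr_2$, where
$$r_1=\partial_t\lambda+iku^s\lambda-\partial_z(a\partial_z\lambda)-J_0\psi,$$
$$r_2=\partial_t\psi+iku^s\psi-\partial_z(a\partial_z\psi)-ik\lambda .$$
At $(t,z)=(0,2)$ we have $a=a_0:=\nu(0)$ and $J_0=4a_0$.

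Put $\epsilon=k^{-1/4}$, $t=\epsilon^2\tau$ and $z=2+\epsilon Z$, and write
$$(\lambda,\psi)=\exp\Big(ikx-ik\int_0^tu^s(t',2)\,dt'\Big)\,(\epsilon^2Y_1,Y_2).$$
Taylor expansion turns the system $r_1=r_2=0$ into
$$\partial_\tau Y=\mathcal M_0Y+\sum_{j\ge1}\epsilon^j\mathcal M_jY,\qquad \mathcal M_0=a_0\partial_Z^2-iZ^2+\begin{pmatrix}0&4a_0\\ i&0\end{pmatrix}.$$
Each $\mathcal M_j$ is a differential operator in $Z$ with coefficients polynomial in $(\tau,Z)$.

Let $\gamma=\sqrt{ia_0}$ with $c:=\operatorname{Re}\gamma>0$, and let $\mathcal G=e^{-\gamma Z^2/(2a_0)}$. For a polynomial $\mathsf p$,
$$(a_0\partial_Z^2-iZ^2)(\mathsf p\,\mathcal G)=(a_0\mathsf p''-2\gamma Z\mathsf p'-\gamma\mathsf p)\,\mathcal G .$$
Thus $\mathcal M_0$ preserves each finite-dimensional space of the form $\mathcal G$ times polynomials of bounded degree. Its eigenvalues there are $(\pm2-2j-1)\gamma$ with $j\ge0$, and their real parts are at most $c$.

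The function $Y^{(0)}=e^{\gamma\tau}\mathcal G\,(-2i\gamma,1)$ solves the leading equation. Define the correctors by
$$(\partial_\tau-\mathcal M_0)Y^{(j)}=\sum_{i=1}^j\mathcal M_iY^{(j-i)},\qquad Y^{(j)}|_{\tau=0}=0 .$$
By Duhamel's formula in these finite-dimensional spaces, every derivative of $Y^{(j)}$ is bounded by $e^{c\tau}|\mathcal G|$ times a polynomial in $(\tau,|Z|)$.

Take $Y=\chi_1\chi_2\sum_{j\le p}\epsilon^jY^{(j)}$, with $p$ large depending on $M$. For $\tau\le M\log k$, the Taylor remainder and the error caused by $\chi_2$ are $O(1)$ in $C^2$. The error caused by $\chi_1$ is $O(k^3)$. This gives the second bound in (6.2).

For $3\le z\le7/2$ and $2\le\tau\le M\log k$, we have $v=\phi\,\partial_zu^s$ and $|\partial_zu^s|\ge1$. There
$$|\phi|=\epsilon\,e^{c\tau}\Big(\Big|\int_{\mathbb R}\mathcal G\,dZ\Big|+o(1)\Big),\qquad \int_{\mathbb R}\mathcal G\,dZ\ne0 .$$
This gives the first bound in (6.2).

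**Failure of the estimate.** Let $\theta=1/\sigma<1/\sigma_*$, and suppose that (2.14) holds for some $K,\rho,C,N$. Apply it to the function $v$ above, on $I=(0,t_k)$ and with $\delta=k^{-\theta}$. Since $(\delta+Kt_k)k^\theta$ stays bounded, the exponential weights on the two sides are comparable. We obtain
$$\|v\|_{L^2(\{t<t_k,\ z<4\})}\le Ck^{N+4}\|m^{-1}Lv\|_{C^2(\{t\le t_k\})}.$$
For large $k$, this contradicts (1.8) with $N+5$ in place of $N$. ∎
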